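\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ho}{\hat{\mathcal{O}}}
\newcommand{\da}{\mathbb{A}}
\newcommand{\bo}{\mathbb{O}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\rprod}{\mathop{{\prod}'}}

\begin{document}

\title{The adelic quotient group of a surface\\ via adeles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the compactness and structure theorems of Osipov
and Parshin for the adelic quotient group of a projective surface. It rests
on the classical adelic complex of a curve and on Serre's vanishing theorem,
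and it applies to normal surfaces over any field.
\end{abstract}

\section{Introduction}

This note concerns the group
$$
Q=\da_X/(\da_{X,01}+\da_{X,02})
$$
of a projective surface $X$ over a field $k$, the counterpart of the adeles
of a curve modulo its rational functions. For smooth $X$, Osipov and
Parshin~\cite[\S14]{OP} place $Q$ in an exact sequence attached to an ample
divisor $C$ (Theorem~3 there), compute the last term (Theorem~4 there), and
conclude that $Q$ is compact when $k$ is finite. We prove all three
statements. The harmonic analysis developed in~\cite{OP} is independent of
them and is not discussed here.

The original proof of the exact sequence overlooks a possible cancellation
between the components and the points of $C$. Osipov~\cite{O1} found and
closed this gap, and his proof is the closest to ours. It uses the
Beilinson--Huber theorem~\cite{Be,Hu} on the three-term adelic complex of
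$X$, computes the missing term as an ind-pro limit of cohomology groups, and
evaluates that limit by the vanishing of $H^1(X,\oo(-nC))$, which is taken
from duality theory. Compactness is then inferred from the two outer terms.
Another approach to the topology of adelic subquotients, through the
self-duality of $\da_X$, is due to Fesenko~\cite{F}.

We make two simplifications.

First, we bound the poles by a divisor and use a complex with only two terms.
A change of the bound changes this complex by the adelic complex of a curve.
By Serre's vanishing theorem its cokernel therefore stabilizes, and the
stable value is $Q$. This gives compactness at once, separatedness included,
and with no structure theorem (section~\ref{s-comp}). The two structure
theorems then come from the snake lemma (sections~\ref{s-seq}
and~\ref{s-last}).

Second, we deal with the cancellation by a count of dimensions. The elements
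that cancel are the regular functions on $X\setminus C$, up to a
finite-dimensional error, and normality shows that the error is zero
(lemma~\ref{l-formal}). Thus neither the Beilinson--Huber theorem for
surfaces nor any duality theorem is needed.

Several ingredients are borrowed. The filtration of $\da_X$ with
one-dimensional quotients is that of~\cite{O2}, and lemma~\ref{l-curve} is
classical (compare~\cite[ch.~II]{Se}). The two-term complex is a curtailed
adelic complex in the sense of~\cite{Ba}; its kernel is studied by
restriction to curves in~\cite{BG}. Compactness along a single curve is
observed in~\cite[Remark~26]{OP}, see also~\cite{SW}. The statement of
lemma~\ref{l-formal} is a form of Grothendieck's Lefschetz
condition~\cite{G} and corresponds to~\cite[Propositions~1, 2]{O1}; bounding
formal functions by their graded pieces is an old device, see~\cite{H2}. In
section~\ref{s-last} we keep the idea of~\cite{P,OP} that a punctured curve
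is affine.

\section{Notation and conventions}\label{s-not}

Throughout, $X$ is a normal integral projective surface over a field $k$.
The letter $x$ denotes a closed point and $D$ an irreducible curve on $X$.
For a Weil divisor $E=\sum e_DD$, the coherent sheaf $\oo(E)$ consists of the
rational functions $f$ with $\mathop{\rm div}f+E\ge0$.

We use Serre's theorems~\cite[III.3.5, III.5.2, III.5.3]{H1}. A coherent
sheaf on an affine Noetherian scheme has no higher cohomology. A coherent
sheaf $G$ on $X$ has finite-dimensional cohomology, and
$H^i(X,G\otimes\oo(nH))=0$ for $i>0$, $H$ an ample Cartier divisor and
$n\gg0$.

All topologies on $k$-vector spaces are linear. A subspace of an inductive
limit is open when its preimage in every term is open. A space is
\emph{linearly compact} if it is a projective limit of discrete
finite-dimensional spaces; for finite $k$ such a space is compact and
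Hausdorff. Linear compactness passes to products, projective limits and
quotients by closed subspaces. A continuous linear map from a linearly
compact space to a Hausdorff space has closed image and is open onto its
image~\cite[ch.~II, \S6]{L}.

\section{Adelic groups}

\subsection{Definitions}

Let $\ho_x$ and $\ho_D$ be the completions of the local rings $\oo_x$ and
$\oo_D$, and let $t_D\in\oo_D$ be a uniformizer. For $x\in D$ put
$$
K_x=\ho_x\otimes_{\oo_x}k(X),\qquad K_D=\ho_D[t_D^{-1}],
$$
$$
\ho_{x,D}=\varprojlim_n\ \ho_x\otimes_{\oo_x}(\oo_D/t_D^n\oo_D),\qquad
K_{x,D}=\ho_{x,D}[t_D^{-1}].
$$
Let $\bo_D$ consist of the families $(f_x)\in\prod_{x\in D}\ho_{x,D}$ such
that, for each $n$, we have $f_x\in\ho_x+t_D^n\ho_{x,D}$ for almost all $x$.
(This is the ring $\da_D[[t_D]]$ of~\cite{OP}.) For a divisor $E$ write
$\ho_D(E)=t_D^{-e_D}\ho_D$, $\bo_D(E)=t_D^{-e_D}\bo_D$ and
$\ho_x(E)=\ho_x\otimes_{\oo_x}\oo(E)_x$, and put
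$$
\da_1(E)=\prod_D\ho_D(E),\qquad \da_2(E)=\prod_x\ho_x(E),\qquad
\da_{12}(E)=\prod_D\bo_D(E).
$$
The first two groups map diagonally to the third. By definition,
$$
\da_X=\bigcup_E\da_{12}(E),\qquad
\da_{X,01}=\da_X\cap\prod_DK_D,\qquad \da_{X,02}=\da_X\cap\prod_xK_x .
$$
The sign $\prod'$ denotes the adelic part of a product.

Poles can be read off in the rings $K_{x,D}$: for $b\in K_x$,
\begin{equation}\label{poles}
b\in\ho_x(E)\iff b\in t_D^{-e_D}\ho_{x,D}\ \text{ for all }D\ni x .
\end{equation}
Indeed, $b\in\ho_x(E_1)$ for some $E_1\ge E$. The module
$\oo(E_1)_x/\oo(E)_x$ embeds in the sum of its localizations at the curves
$D\ni x$, and this map stays injective after the flat base change to $\ho_x$.
The analogous statement for $K_D$ is clear. Hence
\begin{equation}\label{unions}
\da_{X,01}=\bigcup_E\da_1(E),\qquad \da_{X,02}=\bigcup_E\da_2(E).
\end{equation}

Our basic object is the following complex, placed in degrees $0$ and $1$:
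$$
\kk(E):\qquad \da_1(E)\oplus\da_2(E)\lto\da_{12}(E),\qquad (a,b)\longmapsto a-b .
$$
Its kernel contains $H^0(X,\oo(E))$, embedded diagonally. We denote its
cokernel by $Q(E)$.

\subsection{One-dimensional quotients}

Let $E'\le E$ and $G=\oo(E)/\oo(E')$. The sheaf $G$ is supported on a curve
and embeds in the sum of its generic stalks $G_D$. The function $t_D$ is a
local equation of $D$ at almost all of its points. So the definitions show
that the terms of the complex $\kk(G)=\kk(E)/\kk(E')$ are
$$
\da_1(G)=\bigoplus_DG_D,\qquad \da_2(G)=\prod_x\hat G_x,\qquad
\da_{12}(G)=\rprod_x\Bigl(\ho_x\otimes_{\oo_x}\bigoplus_{D\ni x}G_D\Bigr),
$$
the last product being restricted with respect to the completed stalks
$\hat G_x$. This is the usual adelic complex of a sheaf on a curve.

We use the standard topologies. The spaces $\da_2(E)$ and $\da_2(G)$ carry
the products of the adic topologies, so they are linearly compact. The
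subspace $\da_2(G)$ is declared open in $\da_{12}(G)$. Then
\begin{equation}\label{prolim}
\bo_D(E)=\varprojlim_n\ \da_{12}\bigl(\oo(E)/\oo(E-nD)\bigr)
\end{equation}
has the projective limit topology, $\da_{12}(E)$ the product topology, and
$\da_X$ the inductive limit topology. The maps $\da_2(E)\to\da_{12}(E)$ and
$\da_{12}(E')\to\da_{12}(E)$ are continuous, as one sees on each term
of~(\ref{prolim}). Quotients carry the quotient topology.

\begin{lemma}\label{l-curve}
\begin{enumerate}
\item We have $H^i(\kk(G))=H^i(X,G)$. If the factors at the points of a
finite set $S$ are omitted, the cohomology is $H^i(X\setminus S,G)$.
\item The space $\da_{12}(G)/\da_1(G)$ is linearly compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde G$ be the direct sum of the constant sheaves $G_D$ on the curves
$D$. Then $\tilde G/G$ is a direct sum of skyscraper sheaves, so
$\tilde G\to\tilde G/G$ is a flasque resolution of $G$. Each element of the
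stalk $(\tilde G/G)_x$ is killed by a power of the maximal ideal, so this
stalk is unchanged by tensoring with $\ho_x$. Hence the global sections of
the resolution form the complex $\da_1(G)\to\da_{12}(G)/\da_2(G)$, which has
the same cohomology as $\kk(G)$. The same argument applies on
$X\setminus S$.

By the first part, $\da_1(G)$ meets the open subspace $\da_2(G)$ in a
finite-dimensional space. So it is discrete, and hence closed. In the
quotient by $\da_1(G)$, the image of $\da_2(G)$ is open, linearly compact and
of finite codimension $\dim H^1(X,G)$. This gives the second part.
\end{proof}

\section{The quotient group}

\subsection{Compactness}\label{s-comp}

\begin{Th}\label{t-comp}
The space $Q=\da_X/(\da_{X,01}+\da_{X,02})$ is linearly compact. In
particular, it is a compact Hausdorff group when $k$ is finite.
\end{Th}

Call a divisor $E$ \emph{acyclic} if $H^1(X,\oo(E))=H^2(X,\oo(E))=0$. If $H$
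is an effective ample Cartier divisor, then $E+nH$ is acyclic for $n\gg0$.
Thus acyclic divisors are cofinal among all divisors.

\begin{lemma}\label{l-stab}
If $E'\le E$ are acyclic, then the map $Q(E')\to Q(E)$ is bijective.
\end{lemma}

\begin{proof}
Let $G=\oo(E)/\oo(E')$. The snake lemma and lemma~\ref{l-curve} give an exact
sequence
$$
H^0(\kk(E))\lto H^0(X,G)\lto Q(E')\lto Q(E)\lto H^1(X,G).
$$
Since $H^1(X,\oo(E'))=0$, the first map is already surjective on the subspace
$H^0(X,\oo(E))$. The last group vanishes because it lies between
$H^1(X,\oo(E))$ and $H^2(X,\oo(E'))$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t-comp}]
The space $\ho_D(E)$ is the projective limit of the subspaces $\da_1$ of the
terms of~(\ref{prolim}), and the transition maps between these subspaces are
surjective. Therefore $\bo_D(E)/\ho_D(E)$ is the projective limit of the
quotients $\da_{12}/\da_1$, and it is linearly compact by
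lemma~\ref{l-curve}. Consequently $Q(E)$ is the cokernel of a continuous map
\begin{equation}\label{coker}
\prod_x\ho_x(E)\lto\prod_D\bo_D(E)/\ho_D(E)
\end{equation}
of linearly compact spaces, and so is linearly compact.

By~(\ref{unions}) we have $Q=\varinjlim Q(E)$ as topological spaces, and $E$
may be restricted to acyclic divisors. The transition maps are then
continuous bijections of linearly compact spaces, hence homeomorphisms. So
\begin{equation}\label{stable}
Q\simeq Q(E)\quad\text{for every acyclic }E,
\end{equation}
and the theorem follows.
\end{proof}

\subsection{The exact sequence}\label{s-seq}

Let $C=C_1\cup\dots\cup C_w$, with irreducible components $C_i$, be the
support of an effective Cartier divisor $H$. (On a smooth surface any finite
union of curves is allowed.) Put $U=X\setminus C$. For $x\in C$, let $B_x$
consist of the elements of $K_x$ that lie in $\ho_{x,D}$ for every curve
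$D\ni x$ with $D\not\subset C$. Define
$$
Q^U=\frac{\rprod\limits_{x\in D,\ D\not\subset C}\ho_{x,D}}
{\prod\limits_{D\not\subset C}\ho_D+\prod\limits_{x\in U}\ho_x},
\qquad
Q_C=\frac{\prod\limits_{i}\ \rprod\limits_{x\in C_i}K_{x,C_i}}
{\prod\limits_{i}K_{C_i}+\rprod\limits_{x\in C}B_x}.
$$
The numerator of $Q^U$ is $\prod_{D\not\subset C}\bo_D$, and that of $Q_C$ is
the inductive limit of the spaces $\prod_i\bo_{C_i}(nH)$.

\begin{Th}\label{t-seq}
If $H$ is ample, there is an exact sequence of linearly compact spaces and
continuous maps
$$
0\lto Q^U\lto Q\lto Q_C\lto0 .
$$
The first map is induced by inclusion. The second is obtained by choosing a
representative in some $\da_{12}(nH)$ and keeping its components along $C$.
\end{Th}

Let $\cl_n$ be the quotient complex of $\kk(nH)$ in which only the factors
indexed by the curves $C_i$ and the points of $C$ are kept:
$$
\cl_n:\qquad \prod_i\ho_{C_i}(nH)\oplus\prod_{x\in C}\ho_x(nH)
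\lto\prod_i\bo_{C_i}(nH).
$$
The kernel $\cn$ of $\kk(nH)\to\cl_n$ does not depend on $n$, and
$H^1(\cn)=Q^U$. In particular,
\begin{equation}\label{graded}
\cl_n/\cl_{n-1}=\kk(G_n),\qquad\text{where}\quad G_n=\oo(nH)/\oo((n-1)H).
\end{equation}
By~(\ref{poles}), the union $\cl=\bigcup_n\cl_n$ is the complex
$$
\prod_iK_{C_i}\oplus\rprod_{x\in C}B_x\lto\prod_i\ \rprod_{x\in C_i}K_{x,C_i},
$$
so that $H^1(\cl)=Q_C$. The kernel $P=H^0(\cl)$ measures the cancellation
mentioned in the introduction. It is a module over the ring
$R=H^0(U,\oo_X)$, and it contains $R$ diagonally.

\begin{lemma}\label{l-formal}
If $H$ is ample, then $P=R$.
\end{lemma}

\begin{proof}
After replacing $H$ by a multiple, we may assume it very ample. Put
$P_n=H^0(\cl_n)$, so that $\bigcup P_n=P$ and $\bigcap P_n=0$.
By~(\ref{graded}) and lemma~\ref{l-curve}, the quotient $P_n/P_{n-1}$ embeds
in the finite-dimensional space $H^0(X,G_n)$.

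For $n\gg0$, Serre's theorem shows that the subspace
$H^0(X,\oo(nH))\subset R\cap P_n$ maps onto $H^0(X,G_n)$, whence
$P_n\subset R+P_{n-1}$. Thus $P=R+P_m$ for some $m$.

In the other direction, $H^0(X,G_{-n})=0$ for $n\ge\dim H^0(X,G_0)$. Indeed,
a nonzero section $s$ is nonzero at the generic point of some $C_i$. Choose
sections $u,v$ of $\oo(H)$ whose ratio restricts to a function on $C_i$
transcendental over $k$. Then the $n+1$ sections $u^jv^{n-j}s$ of $G_0$ are
linearly independent, which is impossible. So the $P_n$ coincide for $n\ll0$,
and therefore vanish. It follows that $P_m$, and with it $P/R$, is
finite-dimensional.

The annihilator $I\subset R$ of $P/R$ thus has finite codimension, so it has
only finitely many zeros on the affine surface $U$. The module $P$ lies in
the $k(X)$-vector space $\prod_iK_{C_i}\oplus\prod_{x\in C}K_x$. For $g\in P$
and nonzero $f\in I$ we have $g=f^{-1}(fg)$ with $fg\in R$. Hence $g$ is a
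rational function, regular on $U$ away from the zeros of $I$. Since $U$ is
normal, $g\in R$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t-seq}]
Put $\kk=\bigcup_n\kk(nH)$. By~(\ref{stable}), $H^1(\kk)=Q$. The snake lemma
for $0\to\cn\to\kk\to\cl\to0$ gives
$$
H^0(\kk)\lto P\lto Q^U\lto Q\lto Q_C\lto0 .
$$
The first map is surjective, because $H^0(\kk)$ contains $R$ and $P=R$. This
is the required exactness.

The space $Q^U$ is the cokernel of~(\ref{coker}) for $E=0$, with the indices
restricted to $x\in U$ and $D\not\subset C$. So it is linearly compact, and
its image in $Q$ is closed. The projections
$\da_{12}(nH)\to\prod_i\bo_{C_i}(nH)$ are continuous and open. Hence,
by~(\ref{stable}), the topology of $Q_C$ is that of $Q/Q^U$.
\end{proof}

For smooth $X$ and $H=C$, theorem~\ref{t-seq} is~\cite[Theorem~3]{OP}.

\subsection{The last term}\label{s-last}

Here $H$ need not be ample. Let $S\subset C$ be a finite set of closed points
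meeting every $C_i$. Let $B\subset\prod_iK_{C_i}$ consist of the families
$(a_i)$ with the following property: for each $x\in C\setminus S$ there is
$b_x\in B_x$ such that $a_i=b_x$ in $K_{x,C_i}$ for all $C_i\ni x$.

\begin{Th}\label{t-last}
Extension by zero induces an isomorphism
$$
\frac{\prod\limits_{p\in S}\ \prod\limits_{C_i\ni p}K_{p,C_i}}
{B+\prod\limits_{p\in S}B_p}\ \simeq\ Q_C .
$$
\end{Th}

\begin{proof}
Let $\cm_n$ be the quotient complex of $\cl_n$ in which the factors at the
points of $S$ are omitted, and let $\cm=\bigcup_n\cm_n$. The curve
$C\setminus S$ has no complete component, so it is affine, as are its
thickenings. By~(\ref{graded}) and lemma~\ref{l-curve}, the differential of
each $\cm_n/\cm_{n-1}$ is therefore surjective. The filtration by the $\cm_n$
is complete in degree $0$ and separated in degree $1$, so successive
approximation gives $H^1(\cm)=0$.

The kernel of $\cl\to\cm$ is the complex
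$\prod_pB_p\to\prod_p\prod_{C_i\ni p}K_{p,C_i}$. The snake lemma gives
$$
H^0(\cm)\lto\Bigl(\prod_p\prod_{C_i\ni p}K_{p,C_i}\Bigr)\Big/\prod_pB_p
\lto Q_C\lto0,
$$
where the first map sends $((a_i),(b_x))$ to the class of $(a_i)$. The
families $(a_i)$ that occur are exactly those of $B$. Indeed,
by~(\ref{poles}) the $b_x$ in the definition of $B$ have poles bounded by any
multiple of $H$ that bounds the poles of the $a_i$.
\end{proof}

\begin{nt}
Suppose that $S=\{p\}$ and that the curves $C_i$ meet one another only at
$p$, which is how the hypothesis $p=\bigcap C_i$ is used in~\cite{OP}. Then
$B=\prod_iB_{C_i}$ with
$B_{C_i}=\bigcap_{x\in C_i\setminus p}(K_{C_i}\cap B_x)$, and we obtain
\cite[Theorem~4]{OP}.
\end{nt}

\begin{nt}
The proofs apply to a locally free sheaf $\ff$ of finite rank on replacing
$\oo(E)$ by $\ff\otimes\oo(E)$. In lemma~\ref{l-formal} the conclusion
becomes $P=H^0(U,\ff)$; the elements $u,v$ remain sections of $\oo(H)$, and
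$I\subset R$ is the annihilator of $P/H^0(U,\ff)$. This
recovers~\cite[Theorem~2]{O1}.
\end{nt}

\section{An example}

Let $X=\mathbb{P}^2$, let $C$ be the line $z_0=0$, and let $p=(0:0:1)$. With
$t=z_0/z_2$ and $u=z_1/z_2$ we have
$$
K_{p,C}=k((u))((t)),\qquad B_p=k[[u]]((t)),\qquad B=k[u^{-1}]((t/u)).
$$
The monomial $u^{-j}t^n$ lies in $B_p$ for $j\le0$ and in $B$ for $j\ge n$.
Those lying in both span $k[1/t,u/t]=R$, in agreement with
lemma~\ref{l-formal}. Those lying in neither have $0<j<n$, so
theorem~\ref{t-last} gives $Q_C\simeq ts\,k[[t,s]]$, where $s=t/u$.

\begin{thebibliography}{99}

\bibitem{Ba} D.~Badulin, \emph{Embeddings and intersections of adelic
groups}, arXiv:2510.22408.

\bibitem{Be} A.~A.~Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl.
14 (1980), 34--35.

\bibitem{BG} R.~Budylin, S.~Gorchinskiy, \emph{Intersections of adelic groups
on a surface}, arXiv:1310.2092.

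\bibitem{F} I.~Fesenko, \emph{Geometric adeles and the Riemann--Roch theorem
for $1$-cycles on surfaces}, Mosc. Math. J. 15:3 (2015), 435--453.

\bibitem{G} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)},
North-Holland, 1968.

\bibitem{H1} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{H2} R.~Hartshorne, \emph{Cohomological dimension of algebraic
varieties}, Ann. of Math. 88 (1968), 403--450.

\bibitem{Hu} A.~Huber, \emph{On the Parshin--Beilinson adeles for schemes},
Abh. Math. Sem. Univ. Hamburg 61 (1991), 249--273.

\bibitem{L} S.~Lefschetz, \emph{Algebraic topology}, Amer. Math. Soc., 1942.

\bibitem{O1} D.~V.~Osipov, \emph{Adelic quotient group for algebraic
surfaces}, St. Petersburg Math. J. 30:1 (2019), 111--122; arXiv:1706.09826.

\bibitem{O2} D.~V.~Osipov, \emph{Adeles on $n$-dimensional schemes and
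categories $C_n$}, Internat. J. Math. 18:3 (2007), 269--279.

\bibitem{OP} D.~V.~Osipov, A.~N.~Parshin, \emph{Harmonic analysis on local
fields and adelic spaces II}, Izv. Math. 75:4 (2011), 749--814;
arXiv:0912.1577.

\bibitem{P} A.~N.~Parshin, \emph{Krichever correspondence for algebraic
surfaces}, arXiv:math/9911097.

\bibitem{Se} J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer,
1988.

\bibitem{SW} K.~Sugahara, L.~Weng, \emph{$H^1_{\rm ar}$ for arithmetic
surface is finite}, arXiv:1603.02353.

\end{thebibliography}

\end{document}
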